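\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Le}{\mathcal L}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A short proof of the smallest singular value bound]{A short proof of the smallest singular value bound for inhomogeneous random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

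\begin{abstract}
Livshyts, Tikhomirov and Vershynin proved that an $n\times n$ matrix $A$ with independent, uniformly anti-concentrated entries and $\E\|A\|_{\HS}^2\le Kn^2$ obeys
\[
\Prob\{\sigma_n(A)\le \e/\sqrt n\}\le C\e+2e^{-cn},\qquad \e\ge0.
\]
We give a short, self-contained proof of this theorem. It uses no nets, no rounding and no counting of lattice points. Their place is taken by one elementary inequality, which bounds the probability that a random matrix nearly annihilates some vector of a given set in terms of the volume of a neighborhood of that set.
\end{abstract}

\maketitle

\section{Introduction}

How close to singular is a square matrix with independent random entries? The distance from an $n\times n$ matrix $A$ to the singular matrices is its smallest singular value
\[
\sigma_n(A)=\min_{|x|=1}|Ax|,
\]
so the question is about the lower tail of this quantity.

In the Gaussian case, the work of Edelman \cite{Ede} and Szarek \cite{Sza} identifies $n^{-1/2}$ as the correct scale. Polynomial lower bounds for discrete entries were found by Rudelson \cite{Rud} and by Tao and Vu \cite{TV}. Rudelson and Vershynin \cite{RV} then obtained the tail bound $C\e+2e^{-cn}$ at the level $\e/\sqrt n$ for centered i.i.d.\ subgaussian entries. Rebrova and Tikhomirov \cite{RT} showed that finite variance is enough, and Livshyts \cite{Liv} needed only the rows to be identically distributed. The last assumption of this kind was removed by Livshyts, Tikhomirov and Vershynin \cite{LTV}. Their theorem is phrased in terms of the concentration function
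\[
\Le(Z,t)=\sup_{u\in\R}\Prob\{|Z-u|<t\}.
\]

\begin{theorem}[Main; \cite{LTV}]\label{main}
Given $K>0$ and $b\in(0,1)$, there are $C,c>0$ for which the following is true. Suppose that the entries of an $n\times n$ matrix $A$ are independent, that $\Le(A_{ij},1)\le b$ for all $i,j$, and that $\sum_{i,j}\E A_{ij}^2\le Kn^2$. Then, for every $\e\ge0$,
\[
\Prob\Big\{\sigma_n(A)\le\frac{\e}{\sqrt n}\Big\}\le C\e+2e^{-cn}.
\]
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{main}. We recover along the way the second main result of \cite{LTV}. Write $A_j$ for the $j$-th column of $A$, and $H_j$ for the span of the other columns.

\begin{theorem}[Distances; \cite{LTV}]\label{distances}
Under the assumptions of Theorem~\ref{main}, there are $r,C,c>0$, determined by $K$ and $b$, such that the following holds whenever $\E|A_j|^2\le rn^2$. If a unit vector $v\perp H_j$ is a measurable function of the columns other than $A_j$, then
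\[
\Le(\ip{A_j}{v},\e)\le C\e+2e^{-cn},\qquad \e\ge0.
\]
The same bound holds for $\Prob\{\dist(A_j,H_j)\le\e\}$.
\end{theorem}

We keep the plan of \cite{RV}. One excludes vectors that live on few coordinates, shows that the normal to $H_j$ has no arithmetic structure, and passes from distances to $\sigma_n(A)$. The first two tasks require proving that a random matrix $M$ is unlikely to nearly annihilate any vector of a given set $T$. In \cite{LTV} this is done by a union bound over lattice nets, as it is in the later extension to higher codimension \cite{Fer}. Three observations make the argument much shorter.

First, the union bound can be replaced by an integral. If $|Mx|\le1$, then the mean of $e^{-|My|^2}$ over the cube of side $2/\sqrt n$ centered at $x$ is at least $1/(e\Delta)$, where
\[
\Delta=\prod_{j=1}^n\big(1+|M_j|^2/n\big).
\]
Because the columns $M_j$ are independent, $\E\Delta\le(1+K)^n$, however heavy the tails are. This gives Lemma~\ref{volume}, which stands in for the random rounding, the families of weighted nets and the regularized Hilbert--Schmidt norm of \cite{Liv} and \cite[Section 3]{LTV}.

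Second, we now need the volume of the set of structured vectors, rather than the number of lattice points in it. This volume is bounded by an integral that factors over the coordinates. The resulting Lemma~\ref{rare} replaces the double counting of \cite[Section 4]{LTV}.

Third, we estimate characteristic functions at low frequencies on average, which needs no moment assumption. The pointwise estimate used in \cite{LTV} deteriorates as the variance grows, and it forces a case analysis in \cite[Section 5]{LTV}. No such analysis occurs here.

Several ideas below are borrowed. The decomposition of the sphere comes from \cite{LPRT,RV}. The reduction to distances, and the idea of working at the first scale at which a vector becomes structured, come from \cite{RV}. From \cite{LTV} we take the measurement of structure by an expectation over symmetrized entries, its stability, the minimum over columns, and the removal of columns with large variance. In particular, the first ``resonance'' on a ray (Definition~\ref{resonance}) is a variant of their randomized least common denominator. Bounding the size of the structured set by randomizing the coefficients goes back to Tikhomirov \cite{Tik}; Hu, Song and Wu \cite{HSW} have recently done this with continuous coefficients, for sharp singularity asymptotics. The product $\Delta$ plays the role of the diagonal contractions in \cite{RT,Liv}. Finally, averaging over a neighborhood instead of taking a net is the principle of the PAC-Bayesian method, applied to tall matrices by Oliveira \cite{Oli} and Mourtada \cite{Mou}. None of the results of these papers is assumed in our proofs.

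Section~\ref{s:prelim} contains two classical Fourier estimates. Section~\ref{s:cubes} proves the volume inequality and applies it to vectors that are not spread. Section~\ref{s:res} studies resonances. Theorems~\ref{distances} and~\ref{main} are proved in Sections~\ref{s:dist} and~\ref{s:main}.

\section{Preliminaries}\label{s:prelim}

We write $|\cdot|$ for the Euclidean norm, $\vol$ for Lebesgue measure, and $g$ for a standard normal variable independent of everything else. Throughout,
\[
Q=\big(-1/\sqrt n,\,1/\sqrt n\big)^n.
\]
Every point of $Q$ has norm less than $1$. A random vector $X$ in $\R^n$ is \emph{admissible} if its coordinates are independent and $\Le(X_j,1)\le b$ for all $j$.

The letters $C\ge1$ and $c>0$ denote constants that depend only on $K$ and $b$ and may change from line to line. We may assume $K\ge1$. It is enough to prove the theorems for $n$ larger than a constant, and with $Ce^{-cn}$ in place of $2e^{-cn}$. Indeed, probabilities do not exceed $1$, so decreasing $c$ removes both restrictions.

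\subsection{Decomposition of the sphere}
Let $\delta\in(0,1)$; its value will be fixed in Proposition~\ref{nonspread}. A vector $x\ne0$ is \emph{spread} if
\[
|x_j|\ge\frac{\delta|x|}{\sqrt n}\quad\text{for at least $\delta n$ indices $j$.}
\]
This property depends only on the direction of $x$.

\subsection{Characteristic functions}
Let $X$ be admissible, let $X'$ be an independent copy of $X$, and put $\bar X=X-X'$. Conditioning on $X'$ shows that $\Prob\{|\bar X_j|\ge1\}\ge1-b$. Define
\[
\psi_X(y)=\sum_{j=1}^n\E\sin^2\big(\bar X_jy_j/2\big),\qquad y\in\R^n.
\]
This is a deterministic function that depends only on the law of $X$. Since
\[
|\E e^{iX_jy_j}|^2=1-2\E\sin^2(\bar X_jy_j/2)
\]
and $1-s\le e^{-s}$, we have
\begin{equation}\label{char}
|\E e^{i\ip Xy}|\le e^{-\psi_X(y)}.
\end{equation}
Moreover, $\sqrt{\psi_X(y)}$ is the $L^2$ norm of the random vector $(\sin(\bar X_jy_j/2))_{j\le n}$. The sine is $1$-Lipschitz and $\E|\bar X|^2\le2\E|X|^2$, so the triangle inequality gives
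\begin{equation}\label{lip}
\Big|\sqrt{\psi_X(x)}-\sqrt{\psi_X(y)}\Big|\le\|x-y\|_\infty\sqrt{\E|X|^2}.
\end{equation}

The next two lemmas are forms of Esseen's inequality and of his Fourier proof \cite{Ess} of the Kolmogorov--Rogozin inequality \cite{Rog}.

\begin{lemma}[Esseen]\label{esseen}
For admissible $X$ and any $y\in\R^n$,
\[
\E e^{-\ip Xy^2}\le3\,\Le(\ip Xy,1)\le12\int_0^1e^{-\psi_X(ty)}\,dt.
\]
\end{lemma}

\begin{proof}
For the first inequality, split $\R$ into the intervals $[k,k+1)$, $k\in\Z$, and use $2\sum_{k\ge0}e^{-k^2}<3$. For the second, note that the function
\[
\int_{-1}^1(1-|t|)e^{its}\,dt=\Big(\frac{\sin(s/2)}{s/2}\Big)^2
\]
is nonnegative, and is at least $1/2$ for $|s|<1$. Substitute $s=\ip Xy-u$, take expectations and apply \eqref{char}.
\end{proof}

\begin{lemma}[Gaussian average]\label{average}
Let $X$ be admissible, $y\ne0$ and $s>0$. Put $w(y)=\sum_j\min(1,y_j^2)$. Then
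\[
\E e^{-s\psi_X(gy)}\le\frac{C}{\sqrt{s\,w(y)}}.
\]
In particular, as the density of $g$ is bounded below on $[0,1]$,
\begin{equation}\label{KR}
\int_0^1e^{-\psi_X(ty)}\,dt\le\frac{C}{\sqrt{w(y)}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a\ne0$ and let $f$ be the density of $ag$. Since $f$ is even and decreases on $[0,\infty)$, comparison with an integral gives
\[
\sum_{k\in\Z}f(t+k\pi)\le2f(0)+\frac1\pi\le1+\frac1{|a|},\qquad t\in\R.
\]
Using periodicity, and $|\sin t|\ge2|t|/\pi$ for $|t|\le\pi/2$, we get for every $\lambda>0$
\begin{equation}\label{onedim}
\E e^{-\lambda\sin^2(ag)}\le\Big(1+\frac1{|a|}\Big)\int_{-\pi/2}^{\pi/2}e^{-\lambda\sin^2t}\,dt\le\Big(1+\frac1{|a|}\Big)\frac3{\sqrt\lambda}.
\end{equation}

For the indices $j$ with $y_j\ne0$, set
\[
w_j=\min(1,y_j^2),\qquad p_j=w_j/w(y),\qquad \lambda_j=(1-b)s/p_j,
\]
and let $\xi_j$ have the law of $\bar X_j$ conditioned on $|\bar X_j|\ge1$. Then
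\[
s\psi_X(ty)\ge\sum_jp_j\,\E\big[\lambda_j\sin^2(t\xi_jy_j/2)\big],\qquad t\in\R.
\]
The $p_j$ sum to $1$, so Jensen's inequality yields
\[
e^{-s\psi_X(ty)}\le\sum_jp_j\,\E\exp\big(-\lambda_j\sin^2(t\xi_jy_j/2)\big).
\]
Put $t=g$ and apply \eqref{onedim} conditionally on $\xi_j$, with $a=\xi_jy_j/2$. Here $1+1/|a|\le3/\sqrt{w_j}$. Hence the $j$-th expectation is at most $9/\sqrt{w_j\lambda_j}=9/\sqrt{(1-b)s\,w(y)}$.
\end{proof}

\section{Averaging over cubes}\label{s:cubes}

The following inequality is the main tool of this note.

\begin{lemma}[Volume inequality]\label{volume}
Let $M$ be an $m\times n$ random matrix with independent columns and $\E\|M\|_{\HS}^2\le Kn^2$. For every nonempty bounded set $T\subset\R^n$ and every $\tau>0$,
\[
\Prob\Big\{\inf_{x\in T}|Mx|\le1\Big\}^2\le e\,(1+K\tau^2)^n\cdot\frac{\vol(T+\tau Q)}{\vol(\tau Q)}\cdot\sup_{y\in T+\tau Q}\E e^{-|My|^2}.
\]
\end{lemma}

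\begin{proof}
For $u,a\in\R^m$, pairing $t$ with $-t$ gives
\begin{align*}
\frac12\int_{-1}^1e^{-|u+ta|^2}\,dt
&=e^{-|u|^2}\int_0^1e^{-t^2|a|^2}\cosh\big(2t\ip ua\big)\,dt\\
&\ge e^{-|u|^2}\int_0^1e^{-t|a|^2}\,dt\ \ge\ \frac{e^{-|u|^2}}{1+|a|^2}.
\end{align*}
The last step is the inequality $1-e^{-s}\ge s/(1+s)$ for $s\ge0$. Apply this bound to one coordinate after another, with $a=\tau M_j/\sqrt n$, where $M_j$ is the $j$-th column of $M$. For every $x\in\R^n$ we obtain
\[
\frac1{\vol(\tau Q)}\int_{x+\tau Q}e^{-|My|^2}\,dy\ge\frac{e^{-|Mx|^2}}{\Delta},
\qquad\text{where }\ \Delta=\prod_{j=1}^n\Big(1+\frac{\tau^2|M_j|^2}{n}\Big).
\]
Therefore, on the event $\inf_{x\in T}|Mx|\le1$, the random variable
\[
Z=\frac1{\vol(\tau Q)}\int_{T+\tau Q}e^{-|My|^2}\,dy
\]
satisfies $e\Delta Z\ge1$. By the Markov and Cauchy--Schwarz inequalities, this event has probability at most
\[
\E\sqrt{e\Delta Z}\le\sqrt{e\,\E\Delta\,\E Z}.
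\]
Independence of the columns and the arithmetic--geometric mean inequality give
\[
\E\Delta=\prod_{j=1}^n\Big(1+\frac{\tau^2\E|M_j|^2}{n}\Big)\le(1+K\tau^2)^n.
\]
By Fubini's theorem, $\E Z$ is at most the product of the last two factors in the statement.
\end{proof}

The first application is a version of \cite[Lemma 5.3]{Liv} that suffices for our purposes.

\begin{proposition}[Vectors that are not spread]\label{nonspread}
There are $\delta,\kappa\in(0,1)$, depending only on $K$ and $b$, with the following property. Let $M$ be an $m\times n$ matrix with independent admissible rows, where $m\ge n/2$ and $\E\|M\|_{\HS}^2\le Kn^2$. Then, with probability at least $1-2e^{-\kappa n}$, every unit vector $x$ with $|Mx|\le1$ is spread.
\end{proposition}

\begin{proof}
{\bf Step 1. A fixed vector.} Let $X$ be a row of $M$ and let $|y|\ge1/2$. We claim that
\[
\Prob\{|\ip Xy|<\rho\}\le b
\]
for a small constant $\rho=\rho(b)\in(0,1)$. If $|y_j|\ge\rho$ for some $j$, this follows by conditioning on the other coordinates of $X$. Otherwise $w(y/\rho)=|y|^2/\rho^2\ge1/(4\rho^2)$. Then Lemma~\ref{esseen} and \eqref{KR}, applied to $y/\rho$, bound the probability by $C\rho$, which is at most $b$ for small $\rho$.

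Define $\kappa$ by $e^{-8\kappa}=b+(1-b)e^{-\rho^2}$. The claim gives $\E e^{-\ip Xy^2}\le e^{-8\kappa}$. Multiplying over the rows, we get
\begin{equation}\label{fixed}
\E e^{-|My|^2}\le e^{-4\kappa n}\qquad\text{whenever }|y|\ge1/2.
\end{equation}

{\bf Step 2. The volume.} Fix $\tau\in(0,1/2]$ with $K\tau^2\le\kappa$. Let $T$ be the set of unit vectors that are not spread; we may assume that it is nonempty. Every $y\in T+\tau Q$ satisfies $1/2\le|y|\le2$. In particular, $\sum_j\sqrt n|y_j|\le2n$. Moreover, $\sqrt n|y_j|<\tau+\delta$ for all but at most $\delta n$ indices $j$. Hence the function
\[
h(t)=\mathbf 1_{\{|t|<\tau+\delta\}}+\delta^2e^{-\delta|t|}
\]
satisfies $\prod_jh(\sqrt n\,y_j)\ge\delta^{2\delta n}e^{-2\delta n}$ on $T+\tau Q$. Integrate this product over $\R^n$. Since $\int_\R h=2\tau+4\delta$, we find that
\[
\frac{\vol(T+\tau Q)}{\vol(\tau Q)}\le\Big[\Big(\frac e\delta\Big)^{2\delta}\Big(1+\frac{2\delta}\tau\Big)\Big]^n.
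\]
The bracket tends to $1$ as $\delta\to0$. Fix $\delta$ so that it is at most $e^\kappa$. Then Lemma~\ref{volume} and \eqref{fixed} give
\[
\Prob\Big\{\inf_{x\in T}|Mx|\le1\Big\}^2\le e\cdot e^{\kappa n}\cdot e^{\kappa n}\cdot e^{-4\kappa n}\le4e^{-2\kappa n}.\qedhere
\]
\end{proof}

From now on, $\delta$ and $\kappa$ are the constants of this proposition.

\section{Anti-concentration and resonances}\label{s:res}

Let $\gamma\in(0,1)$ be a parameter. Until it is fixed in Proposition~\ref{nores}, \emph{no constant $C$ depends on $\gamma$}.

\begin{definition}\label{resonance}
An admissible vector $X$ is \emph{light} if $\E|X|^2\le\gamma^2n^2$. A point $x\in\R^n$ is a \emph{resonance} of $X$ if
\[
|x|\ge\sqrt n\qquad\text{and}\qquad\psi_X(x)\le4\gamma^2n.
\]
\end{definition}

For example, if the coordinates of $X$ are random signs, then $\psi_X(x)=\frac12\sum_j\sin^2x_j$, and resonances are long vectors that lie close to the lattice $\pi\Z^n$.

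For light $X$, inequality \eqref{lip} shows that
\begin{equation}\label{stable}
\Big|\sqrt{\psi_X(x)}-\sqrt{\psi_X(y)}\Big|\le\gamma\sqrt n\qquad\text{whenever }y\in x+Q.
\end{equation}
We use this in both of the following lemmas.

\begin{lemma}[Anti-concentration up to the first resonance]\label{smallball}
Let $X$ be light, and let $x$ be a spread vector with $|x|\le e^{\gamma^2n}$. Suppose that no point $tx$ with $0<t<1$ is a resonance of $X$. Then
\[
\Le(\ip Xy,1)\le\frac C{|x|}\qquad\text{for all }y\in x+Q.
\]
\end{lemma}

\begin{proof}
We may assume $|x|\ge2/\delta$, since otherwise the bound is trivial. Put $a=\sqrt n/|x|$. We split the integral in Lemma~\ref{esseen} at $t=a$.

As $x$ is spread, at least $\delta n$ indices satisfy $|ay_j|\ge\delta-1/|x|\ge\delta/2$. Thus $w(ay)\ge\delta^3n/4$, and \eqref{KR} gives
\[
\int_0^ae^{-\psi_X(ty)}\,dt=a\int_0^1e^{-\psi_X(tay)}\,dt\le\frac{Ca}{\sqrt n}=\frac C{|x|}.
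\]
If $a\le t<1$, then $|tx|\ge\sqrt n$ and $tx$ is not a resonance, so $\psi_X(tx)>4\gamma^2n$. Since $ty\in tx+Q$, it follows from \eqref{stable} that $\psi_X(ty)\ge\gamma^2n$. These values of $t$, if there are any, contribute at most $e^{-\gamma^2n}\le1/|x|$.
\end{proof}

\begin{lemma}[Resonances are rare]\label{rare}
Let $X$ be light and $D\ge\sqrt n$. Let $S$ be the set of resonances of $X$ of norm at most $2D$. Then
\[
\frac{\vol(S+Q)}{\vol(Q)}\le(C\gamma D)^n.
\]
\end{lemma}

\begin{proof}
Put $\sigma=D/\sqrt n\ge1$. Every $y\in S+Q$ satisfies $|y|\le3D$ and, by \eqref{stable}, $\psi_X(y)\le9\gamma^2n$. So the function
\[
F(y)=\exp\Big(-\frac{\psi_X(y)}{\gamma^2}-\frac{|y|^2}{2\sigma^2}\Big)
\]
is at least $e^{-14n}$ on $S+Q$. We have $\psi_X(y)=\sum_j\psi_X(y_je_j)$, where $e_j$ are the coordinate vectors, so the integral of $F$ factors. Lemma~\ref{average}, with $s=\gamma^{-2}$ and $w(\sigma e_j)=1$, gives
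\[
\int_{\R^n}F=\prod_{j=1}^n\Big(\sqrt{2\pi}\,\sigma\;\E e^{-\gamma^{-2}\psi_X(g\sigma e_j)}\Big)\le(C\gamma\sigma)^n.
\]
Hence $\vol(S+Q)\le(e^{14}C\gamma\sigma)^n$. It remains to divide by $\vol(Q)=(2/\sqrt n)^n$.
\end{proof}

\section{Proof of Theorem~\ref{distances}}\label{s:dist}

We now insert the last two lemmas into the volume inequality. At scale $D$, the volume contributes $(C\gamma D)^n$ and the anti-concentration contributes $(C/D)^n$. The scale cancels, and the small factor $\gamma^n$ remains.

\begin{proposition}[Normals are not resonant]\label{nores}
There is $\gamma=\gamma(K,b)\in(0,1)$ such that the following holds with $R=\exp\big(\gamma^2n/(2K)\big)$. Let $A$ be as in Theorem~\ref{main}, and suppose that the column $A_j$ is light. Then, with probability at least $1-e^{-n}$, the space $H_j^\perp$ contains no spread resonance of $A_j$ of norm at most $R$.
\end{proposition}

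\begin{proof}
Let $I$ be the set of indices of the light columns, so that $j\in I$. Since $\sum_i\E|A_i|^2\le Kn^2$, at most $K/\gamma^2$ indices lie outside $I$. Let $M$ be the $m\times n$ matrix whose rows are the vectors $A_i$, $i\in I\setminus\{j\}$. It has independent entries, and $\E\|M\|_{\HS}^2\le Kn^2$. Also $H_j^\perp\subset\ker M$ and $n-m\le2K/\gamma^2$. Therefore
\begin{equation}\label{Rbounds}
R\le e^{\gamma^2n}\qquad\text{and}\qquad R^{\,n-m}\le e^n.
\end{equation}

Let $\mathcal R$ be the set of points that are resonances of at least one $A_i$ with $i\in I$. This set is deterministic and closed, and it does not contain $0$. Define
\[
T=\big\{x\in\mathcal R:\ x\text{ is spread},\ \ |x|\le R,\ \ tx\notin\mathcal R\text{ for all }0<t<1\big\}.
\]
Suppose that $H_j^\perp$ contains a spread resonance $z$ of $A_j$ with $|z|\le R$. Then the first point of $\mathcal R$ on the segment from $0$ to $z$ belongs to $T\cap\ker M$. So it suffices to bound the probability that $T$ meets $\ker M$.

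Cover $T$ by the sets
\[
T_D=\{x\in T:\ D\le|x|\le2D\},\qquad D=2^\ell\sqrt n\le R,\quad\ell=0,1,2,\dots
\]
Since $R<2^n$, there are at most $n$ of them. Fix a nonempty $T_D$. Applying Lemma~\ref{rare} to each $A_i$, $i\in I$, we get
\[
\frac{\vol(T_D+Q)}{\vol(Q)}\le n\,(C\gamma D)^n.
\]
By the definition of $T$ and \eqref{Rbounds}, Lemma~\ref{smallball} applies to every $x\in T_D$ and every row of $M$. Together with Lemma~\ref{esseen} and \eqref{Rbounds}, it gives, for all $y\in T_D+Q$,
\[
\E e^{-|My|^2}=\prod_{i\in I\setminus\{j\}}\E e^{-\ip{A_i}y^2}\le\Big(\frac CD\Big)^m\le\Big(\frac{eC}D\Big)^n.
\]
Lemma~\ref{volume} with $\tau=1$ now yields
\[
\Prob\Big\{\inf_{x\in T_D}|Mx|\le1\Big\}^2\le e\,(1+K)^n\cdot n\,(C\gamma D)^n\cdot\Big(\frac{eC}D\Big)^n\le(C_0\gamma)^n,
\]
where $C_0\ge1$ depends only on $K$ and $b$. Choose $\gamma=e^{-4}/C_0$. Summing over $D$, we conclude that $T$ meets $\ker M$ with probability at most $ne^{-2n}\le e^{-n}$.
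\end{proof}

\begin{proof}[Proof of Theorem~\ref{distances}]
Take $\gamma$ and $R$ from Proposition~\ref{nores}, and put $r=\gamma^2$. The hypothesis then says that $A_j$ is light. Apply Proposition~\ref{nonspread} to the matrix with rows $A_i$, $i\ne j$, and combine it with Proposition~\ref{nores}. With probability at least $1-2e^{-\kappa n}-e^{-n}$, the vector $v$ is spread and no point $\theta v$ with $0<\theta\le R$ is a resonance of $A_j$.

This event is determined by the columns other than $A_j$. Condition on a realization of these columns for which it occurs. For $\e\ge1/R$, Lemma~\ref{smallball} with $y=x=v/\e$ gives
\[
\Le(\ip{A_j}v,\e)=\Le(\ip{A_j}{v/\e},1)\le C\e.
\]
By monotonicity, $\Le(\ip{A_j}v,\e)\le C\e+C/R$ for all $\e\ge0$. Removing the conditioning adds at most $2e^{-\kappa n}+e^{-n}$. Since $R=e^{cn}$, the first assertion follows.

For the second assertion, note that $\dist(A_j,H_j)\ge|\ip{A_j}v|$. Hence $\Prob\{\dist(A_j,H_j)\le\e\}\le\Le(\ip{A_j}v,\e')$ for every $\e'>\e$, and we let $\e'$ decrease to $\e$.
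\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:main}

What remains is the reduction to distances from \cite{RV}. We may assume that $\e\le1$ and $n\ge2K/(r\delta)$. The set $I=\{j:\E|A_j|^2\le rn^2\}$ then misses at most $K/r\le\delta n/2$ indices. Let $N$ be the number of $j\in I$ with $\dist(A_j,H_j)\le\e/\delta$. By Theorem~\ref{distances},
\[
\E N\le n\big(C\e/\delta+2e^{-cn}\big).
\]

Suppose that $\sigma_n(A)\le\e/\sqrt n$, and choose a unit vector $x$ with $|Ax|\le\e/\sqrt n\le1$. Outside the exceptional event of Proposition~\ref{nonspread} for $M=A$, this vector is spread. For every $j$,
\[
|x_j|\dist(A_j,H_j)=\dist(Ax,H_j)\le|Ax|\le\frac\e{\sqrt n}.
\]
At least $\delta n/2$ indices $j\in I$ have $|x_j|\ge\delta/\sqrt n$, and each of them is counted by $N$. Markov's inequality now gives
\[
\Prob\Big\{\sigma_n(A)\le\frac\e{\sqrt n}\Big\}\le2e^{-\kappa n}+\Prob\Big\{N\ge\frac{\delta n}2\Big\}\le2e^{-\kappa n}+\frac2\delta\Big(\frac{C\e}\delta+2e^{-cn}\Big).
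\]
After adjusting the constants as explained in Section~\ref{s:prelim}, this is the assertion of Theorem~\ref{main}. \qed

\end{document}
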